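\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{A Finite-Dimensional Structure Theorem for Almost All Sets Having Few Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a density $\rho$, and any $\tau$ strictly between the least possible density of 3-term progressions and the random value $\rho^3$. We determine the typical structure of the subsets of $\Z/q\Z$, $q$ prime, having density $\rho$ and at most $\tau q^2$ progressions. Almost all of them behave like random samples from a real-analytic function of boundedly many characters. The error in their exponential sums is $O(\sqrt{q\log q})$, which is best possible apart from the logarithm. We also count these sets to within a power of $q$.

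For $k$-term progressions and almost every $\tau$, we show that the limits of typical sets are continuous functions on finite-dimensional nilmanifolds. In contrast to the arithmetic regularity lemma, the complexity of the structure does not grow as the error tends to zero.
\end{abstract}

\section{Introduction}

Let $q$ be a large prime, write $\Z_q=\Z/q\Z$, and identify sets with their indicator functions. For $f:\Z_q\to\R$ put
$$
\mu(f)=\E_{x,d}\,f(x)f(x+d)f(x+2d).
$$
Let $r(\rho)$ be the limit, as $q\to\infty$, of the least value of $\mu(S)$ over sets with $|S|\ge\rho q$. The limit exists by a theorem of Croot \cite{croot2}, and it is positive by the theorems of Roth \cite{roth} and Varnavides \cite{varn}. Behrend's construction \cite{behrend} and the work of Kelley and Meka \cite{km} (see also \cite{ragh}) show that it decays quasi-polynomially in $\rho$.

Croot \cite{croot1} asked what the sets with few progressions look like. Under a conjecture on gaps between primes, he showed that for certain $\rho$ and $q$ the minimizers are nearly invariant under all translations in a progression of length $q^{c}$. He later proved that minimizers are approximately sumsets and level sets of convolutions \cite{croot3}. Green and Sisask \cite{gs} determined them for $\rho$ close to $1$. Outside that range the known descriptions, like those given by the arithmetic regularity lemma \cite{gt}, need more and more characters as the permitted error decreases.

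We show that boundedly many characters suffice, at essentially the finest possible accuracy, for almost all members of
$$
\F_q=\{S\subseteq\Z_q:\ |S|=\lceil\rho q\rceil,\ \mu(S)\le\tau\}.
$$
Write $e(t)=e^{2\pi it}$. Call $f:\Z_q\to[1/M,1-1/M]$ an \emph{$M$-profile} if, for some $d\le M$ and $b_1,\dots,b_d\in\Z_q$,
$$
f(x)=F\Big(\frac{b_1x}q,\dots,\frac{b_dx}q\Big),\qquad
F(\theta)=\sum_{n\in\Z^d}c_ne(n\cdot\theta),\qquad
\sum_n|c_n|e^{|n|_1/M}\le M,
$$
with $F$ real. Let $\PP_f$ be the law of the random set which contains each $x$ independently with probability $f(x)$.

\begin{theorem}\label{main}
Let $0<\rho<1$ and $r(\rho)<\tau<\rho^3$. There are $s>0$ and $M$, depending only on $\rho$ and $\tau$, such that the following hold for all large primes $q$.

(i) We have $q^{-M}e^{sq}\le|\F_q|\le q^Me^{sq}$.

(ii) After removing at most $e^{-q/M}|\F_q|$ sets, one can partition $\F_q$ into at most $q^M$ cells, and attach an $M$-profile $f$ to each cell, so that every subfamily $\mathcal A$ of that cell satisfies
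$$
|\mathcal A|/|\F_q|\le q^M\,\PP_f(\mathcal A)^{1/2}.
$$
\end{theorem}

Thus a property which fails with probability at most $q^{-5M}$ for samples from profiles holds for almost all members of $\F_q$. Here is an example.

\begin{corollary}\label{cor}
For every $A>0$, all but $q^{-A}|\F_q|$ of the sets $S\in\F_q$ have an $M$-profile $f$ such that
$$
\sum_{x\in P}\big(S(x)-f(x)\big)e(ax/q)\ll_{A,\rho,\tau}\sqrt{|P|\log q}
$$
for all $a$ and all progressions $P\subseteq\Z_q$. For each such $S$ there is $b\ne0$ such that, for all $P$ and all $0\le j\le q^{1/2M}$,
$$
\big||S\cap(P+jb)|-|S\cap P|\big|\ll_{A,\rho,\tau}|P|q^{-1/2M}+\sqrt{|P|\log q}.
$$
\end{corollary}

By Parseval's identity, the first bound with $P=\Z_q$ cannot be replaced by $o(\sqrt q)$. The second is the counterpart, for typical sets, of Croot's translation invariance.

For longer progressions, characters must be replaced by nilsequences. Define $\mu_k$, $r_k(\rho)$ and $\F_q^{(k)}$ as above, using $k$-term progressions. The limit $r_k(\rho)$ exists by work of Candela and Sisask \cite{cs}, whose terminology we follow.

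\begin{theorem}\label{nil}
Let $k\ge4$ and $0<\rho<1$. For almost every $\tau\in(r_k(\rho),\rho^k)$ there are families $\mathcal G_q\subseteq\F_q^{(k)}$, with $|\mathcal G_q|/|\F^{(k)}_q|\to1$, having the following property. Every sequence $S_q\in\mathcal G_q$, indexed by an infinite set of primes, has a subsequence along which
$$
\big\|S_q-F(g_q(\cdot)\Gamma)\big\|_{U^{k-1}(\Z_q)}\to0 .
$$
Here $G/\Gamma$ is one fixed filtered nilmanifold of degree at most $k-2$, the function $F:G/\Gamma\to(0,1)$ is fixed and continuous, and the $g_q(\cdot)\Gamma$ are $q$-periodic polynomial orbits which become equidistributed.
\end{theorem}

Neither theorem covers the endpoint $\tau=r(\rho)$, and we have no control on $M$ as $\tau$ approaches it. Whether the exact minimizers are finite-dimensional remains open, and we do not improve the bounds for $r(\rho)$.

The closest earlier results come from nonlinear large deviations. Chatterjee and Dembo \cite{cd}, Eldan \cite{eldan}, and Bhattacharya, Ganguly, Shao and Zhao \cite{bgsz} reduce counting problems of this kind to maximizing entropy. For $k=3$ this reduction loses a factor of the shape $\exp(q^{1-c})$, where Theorem \ref{main} loses $q^{O(1)}$. Eldan and Gross \cite{eg} and Austin \cite{austin} show that Gibbs measures of low complexity are approximate mixtures of product measures whose means nearly solve a fixed point equation. These general results do not describe the solutions. The analogous question for dense graphs is that of multipodality, raised by Kenyon, Radin, Ren and Sadun \cite{krrs}.

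The proof of Theorem \ref{main} has three main steps. First, we show that a function of maximal entropy satisfies an equation $f=\sigma(\alpha-\beta Df)$, where $\sigma$ is the logistic function and $Df$ is the gradient of $\mu$. The difficulty is that the Lagrange multiplier $\beta$ might be infinite. We exclude this for every $\tau$: it would force the Hessian of $\mu$ to be of trace class on a certain set, and this contradicts the connectedness of the limiting group. Second, we show that all solutions are profiles. As in a Lyapunov--Schmidt reduction, the equation is a contraction once boundedly many frequencies have been fixed. Third, we show that the remaining frequencies affect the count by only a bounded factor.

Section 2 deduces Theorem \ref{main} from four propositions, which are proved in Sections 3 to 6. Section 7 proves Theorem \ref{nil}, and Section 8 contains three technical lemmas.

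\section{Proof of Theorem \ref{main}}

Implied constants may depend on $\rho$ and $\tau$. Inner products and $L^p$ norms use the uniform probability measure. Put
$$
\hat f(a)=\E_xf(x)e(-ax/q),\qquad \|f\|_*=\max_a|\hat f(a)|,\qquad \|f\|_A=\sum_a|\hat f(a)|.
$$
Then $\mu(f)=\sum_a\hat f(a)^2\hat f(-2a)$, so $|\mu(f)-\mu(g)|\le3\|f-g\|_*$ whenever $\|f\|_2,\|g\|_2\le1$. Define
$$
Df(x)=\E_d\big[f(x-d)f(x+d)+2f(x+d)f(x+2d)\big].
$$
One checks that
\begin{align}
\widehat{Df}(a)&=\hat f(a/2)^2+2\hat f(2a)\hat f(-a),\label{Dhat}\\
\mu(f+u)&=\mu(f)+\ip{Df}u+\ip f{Du}+\mu(u).\label{taylor}
\end{align}
In particular $\|Df\|_A\le3\|f\|_2^2$.

Let $h(t)=-t\log t-(1-t)\log(1-t)$, $H(f)=\E\,h(f)$ and $\sigma(v)=e^v/(1+e^v)$. For $f$ with values in $[0,1]$ and bounded real $v$, Pinsker's inequality gives
\begin{equation}\label{pinsker}
H(f)+2\|f-\sigma(v)\|_2^2\le\E\big[\log(1+e^v)-fv\big]=H(\sigma(v))-\ip v{f-\sigma(v)}.
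\end{equation}
Also, if $f=\sigma(v)$, then every set $S$ satisfies
\begin{equation}\label{prob}
-q^{-1}\log\PP_f(S)=H(f)-\ip v{S-f}.
\end{equation}

Given $s$, call $f:\Z_q\to[0,1]$ \emph{$\delta$-optimal} if
$$
|\E f-\rho|\le\delta,\qquad \mu(f)\le\tau+\delta,\qquad H(f)\ge s-\delta.
$$

\begin{proposition}\label{optimal}
There are $s>0$ and $B\ge1$ with the following properties. For every $\delta>0$, $\delta$-optimal functions exist for all large $q$. For every $\xi>0$ there is $\delta>0$ such that, for large $q$, every $\delta$-optimal $f$ satisfies
$$
H(f)\le s+\xi,\qquad\Var(Df)\ge1/B,\qquad\|f-\sigma(\alpha-\beta Df)\|_2\le\xi
$$
for some $|\alpha|,|\beta|\le B$.
\end{proposition}

The next proposition is the source of the finite-dimensionality.

\begin{proposition}\label{rigid}
For every $B\ge1$ there is $M$ with the following property. Suppose $f=\sigma(P-\beta Df)$ on $\Z_q$, where $|\beta|\le B$, and $P$ is a real function with $\|P\|_\infty\le B$ and at most $B$ nonzero Fourier coefficients. Then $f$ is an $M$-profile.
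\end{proposition}

\begin{proposition}\label{penalty}
There is $K\ge1$ such that, for large $q$, all $f:\Z_q\to[0,1]$ satisfy
\begin{equation}\label{pen}
\Phi(f):=H(f)-K(\mu(f)-\tau)_+\le s+K|\E f-\rho|+1/q.
\end{equation}
Moreover there is a function $f=\sigma(\alpha-\beta Df)$ with $\alpha,\beta=O(1)$, $\E f=\rho$, $\mu(f)\le\tau$ and $H(f)\ge s-1/q$.
\end{proposition}

\begin{proposition}\label{moment}
Let $\lambda\ge1$, and let $\eps>0$ be small enough in terms of $\lambda$ alone. Suppose $0\le\phi_a\le3\eps$ and $\sum_a\phi_a\le3M$. If $f:\Z_q\to[0,1]$, $S$ has law $\PP_f$, and $u=S-f$, then
$$
\E\Big[1_{\|u\|_*\le2\eps}\exp\Big(\lambda q|\mu(u)|+\lambda q\sum_a\phi_a|\hat u(a)|^2\Big)\Big]\ll_{\lambda,\eps,M}1.
$$
\end{proposition}

\noindent{\bf The lower bound.}
Take $f$ from the last sentence of Proposition \ref{penalty}. It is an $O(1)$-profile by Proposition \ref{rigid}, and $\Var(Df)\ge1/B$. Let $S$ have law $\PP_f$, and put $u=S-f$ and
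$$
Y=(Y_1,Y_2)=\sum_xu(x)\,(1,Df(x))\in\R^2.
$$
By (\ref{Dhat}), $|\ip f{Du}|\le3\|f\|_A\|u\|_*^2$. So Hoeffding's inequality and Proposition \ref{moment} give a constant $C\ge1$ such that
$$
q\,|\ip f{Du}+\mu(u)|\le C\log q
$$
with probability $1-O(q^{-2})$. The eigenvalues of the covariance matrix of $Y$ are $\gg q$. By Lemma \ref{local} of Section 8, with probability $\gg1/q$ we also have $Y=(0,-2C\log q)+O(1)$.

When both events occur, (\ref{taylor}) and (\ref{prob}) give
$$
|S|=\rho q+O(1),\qquad q\mu(S)\le q\tau-C\log q+O(1),\qquad \PP_f(S)\le q^{O(1)}e^{-sq}.
$$
Hence there are at least $q^{-O(1)}e^{sq}$ such sets. Changing $O(1)$ elements turns each into a member of $\F_q$, and this map is at most $q^{O(1)}$-to-one. This proves the lower bound in (i).

\medskip
\noindent{\bf The cells.}
Fix $\eps\le1/3K$ small enough for Proposition \ref{moment} with $\lambda=2K$. Let $\xi$ be a much smaller constant, and let $\delta\le\xi$ be given by Proposition \ref{optimal}. We write $o_\xi(1)$ for a quantity which can be made arbitrarily small by taking $\xi$ small and then $q$ large.

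Divide $\F_q$ into classes by rounding every $\hat S(a)$ to the nearest point of $\frac\delta6(\Z+i\Z)$. By Parseval's identity only $O(1)$ of the rounded values are nonzero, so there are $q^{O(1)}$ classes. Let $\bar f$ be the average of the sets in a class. Each member $S$ satisfies $\|S-\bar f\|_*\le\delta/3$. By subadditivity of entropy, the class has at most $e^{qH(\bar f)}$ members. Discard the classes with $H(\bar f)<s-\delta$. By the lower bound, they contain an exponentially small proportion of $\F_q$.

In each remaining class $\bar f$ is $\delta$-optimal. So there is $g$, with values in $[\sigma(-4B),\sigma(4B)]$, such that $\|\bar f-g\|_2\le\xi$. Put
$$
\Omega_0=\{0\}\cup\{a:|\hat g(a)|>\eps/2\},\qquad\Omega=\Omega_0\cup\{a/2:a\in\Omega_0\},
$$
so that $|\Omega|\le10\eps^{-2}$. Divide the class into $q^{O(1)}$ cells by rounding $\hat S(a)$, for $a\in\Omega$, to the nearest point of $\frac1q(\Z+i\Z)$.

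\medskip
\noindent{\bf The profile of a cell.}
Fix $S_0$ in the cell. Let $\mathcal C$ be the convex set of functions $f':\Z_q\to[0,1]$ with $\hat f'=\hat S_0$ on $\Omega$ and $|\hat f'|\le\eps$ off $\Omega$. Since $\|S_0-g\|_*\le2\xi$, all $f'\in\mathcal C$ in fact satisfy $|\hat f'|\le\eps$ off $\Omega_0$. Let $g'$ be obtained from $g$ by replacing its Fourier coefficients on $\Omega$ by those of $S_0$. Then $\|g'-g\|_\infty=o_\xi(1)$. So $g'$ has values in $(0,1)$, lies in $\mathcal C$, and satisfies $\Phi(g')\ge s-o_\xi(1)$.

If $f'\in\mathcal C$ and $\hat u$ vanishes on $\Omega$, then $\widehat{Du}$ vanishes on $\Omega_0$ by (\ref{Dhat}). Hence $|\ip{f'}{Du}|\le3\eps\|u\|_2^2$. Since $h''\le-4$ and $6K\eps\le2$, both $H+\|\cdot\|_2^2$ and $H-K(\mu-\tau)+\|\cdot\|_2^2$ are concave on $\mathcal C$. So is their minimum, $\Phi+\|\cdot\|_2^2$. Let $f$ maximize $\Phi$ on $\mathcal C$. By this concavity and (\ref{pen}),
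$$
\|f-g'\|_2^2\le\Phi(f)-\Phi(g')=o_\xi(1).
$$
Thus $|\hat f|<\eps$ off $\Omega$, and Lemma \ref{kkt} gives
$$
f=\sigma(P-\beta Df),\qquad0\le\beta\le K,\qquad\Phi(f)=H(f)-\beta(\mu(f)-\tau),
$$
with $\hat P$ supported on $\Omega$. As $f$ is close to $g$, we have $|P|\le4B+3K+1$ outside a set of density $o_\xi(1)$. Hence
$$
\|P\|_\infty^2\le|\Omega|\,\|P\|_2^2\le|\Omega|\big(O(1)+o_\xi(1)\|P\|_\infty^2\big),
$$
and so $\|P\|_\infty=O(1)$. By Proposition \ref{rigid}, $f$ is an $M$-profile with $M=O(1)$.

\medskip
\noindent{\bf Counting in a cell.}
Let $S$ lie in the cell, and put $u=S-f$. Then $\|u\|_*\le2\eps$, and $|\hat u|\le2/q$ on $\Omega$. So $\ip Pu=O(1/q)$, and
\begin{align*}
|\ip f{Du}|&\le O(1/q)+\sum_{a\notin\Omega_0}|\hat f(a)|\big(|\hat u(a/2)|^2+|\hat u(a)|^2+|\hat u(2a)|^2\big)\\
&=O(1/q)+\sum_a\phi_a|\hat u(a)|^2,
\end{align*}
with weights $\phi_a$ as in Proposition \ref{moment}. By (\ref{prob}), (\ref{taylor}), the bound $\mu(S)\le\tau$, and (\ref{pen}),
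\begin{align*}
-q^{-1}\log\PP_f(S)&=H(f)+\beta\ip{Df}u+O(1/q)\\
&\le\Phi(f)-\beta\big(\ip f{Du}+\mu(u)\big)+O(1/q)\\
&\le s+K|\mu(u)|+K\sum_a\phi_a|\hat u(a)|^2+O(1/q).
\end{align*}
In other words,
$$
1\ll e^{sq}\,\PP_f(S)\exp\Big(Kq|\mu(u)|+Kq\sum_a\phi_a|\hat u(a)|^2\Big).
$$
Sum this over $S\in\mathcal A$. The Cauchy--Schwarz inequality and Proposition \ref{moment} give $|\mathcal A|\ll e^{sq}\PP_f(\mathcal A)^{1/2}$. After enlarging $M$, this proves the upper bound in (i), and together with the lower bound it proves (ii). \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
There are at most $q^4$ pairs $(P,a)$. By Hoeffding's inequality, the first estimate, with a suitable constant, fails with $\PP_f$-probability at most $q^{-4M-2A-2}$. Now apply (ii) to each cell. For the second estimate, the pigeonhole principle gives $b\ne0$ such that
\begin{equation}\label{dirichlet}
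\|bb_i/q\|_{\R/\Z}\le2q^{-1/M}\quad\text{for all }i,
\end{equation}
and then $f(x+jb)-f(x)\ll jq^{-1/M}$. \hfill$\square$

\section{Proof of Proposition \ref{optimal}}

We pass to a limit, in the manner of Szegedy \cite{szegedy}. Let $X$ be the compact group dual to a rational vector space of countably infinite dimension. It is metrizable, $X\times X\cong X$, and multiplication by a nonzero rational is a measure-preserving automorphism. Define $\mu$, $D$ and $H$ on $X$ using Haar measure, and put
$$
s=\sup\{H(f):\ f:X\to[0,1],\ \E f=\rho,\ \mu(f)\le\tau\}.
$$
By Lemma \ref{limits}(a), some $f$ of mean $\rho$ has $\mu(f)=r(\rho)<\tau$. Mixing it with the constant $\rho$ shows that $s>0$. Lemma \ref{limits}(b) shows that $\delta$-optimal functions exist on $\Z_q$ for large $q$.

\begin{lemma}\label{euler}
If $f$ attains this supremum, then $f=\sigma(\alpha-\beta Df)$ almost everywhere for some real $\alpha,\beta$, and $Df$ is not constant.
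\end{lemma}

\noindent{\bf Proof.}
Since $\tau<\rho^3$, the function $f$ is not constant, so the second assertion follows from the first. Put $E=\{0<f<1\}$ and $E_\delta=\{\delta\le f\le1-\delta\}$. As $s>0$, the set $E$ has positive measure.

Suppose first that $Df$ is not almost everywhere constant on $E$. Then there is a bounded $w$ of mean zero, supported on some $E_\delta$, with $\ip{Df}w=1$. Let $\beta=\ip{h'(f)}w$. Choose $\alpha$ so that $g=\sigma(\alpha-\beta Df)$ has mean $\rho$, and let $m=\ip{Df}{g-f}$. For large $C$ and then small $t>0$, the function
$$
f_t=f+t(g-f)-(tm+Ct^2)w
$$
satisfies all the constraints. By concavity,
$$
H(f_t)\ge H(f)+t\big(H(g)-H(f)-\beta m\big)-O(t^2).
$$
By (\ref{pinsker}), the coefficient of $t$ is at least $2\|f-g\|_2^2$. Hence $f=g$.

Suppose now that $Df$ is almost everywhere constant on $E$. We reach a contradiction in four steps. Note that $\mu(E')>0$ for every $E'\subseteq X$ of positive measure, because the measure of $E'\cap(E'-d)\cap(E'-2d)$ is continuous in $d$.

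\smallskip
\emph{Step 1: $f$ equals a constant $c$ on $E$.}
Otherwise some bounded $u$ of mean zero, supported on some $E_\delta$, has $\ip{h'(f)}u>0$. We perturb $f$ using an independent coordinate, an idea from \cite{croot3}. Let $\chi$ be a nontrivial character and let $\varphi=\operatorname{Re}(\chi-\chi^2)$, so that $\E\varphi=0$ and $\mu(\varphi)=-1/4$. On $X\times X$ consider
$$
f_t(x,y)=f(x)+tu(x)+t^{3/5}E_\delta(x)\varphi(y).
$$
Any two terms of a random progression are independent, and $\ip{Df}u=0$. Therefore
\begin{align*}
\mu(f_t)&=\mu(f)-\tfrac14t^{9/5}\mu(E_\delta)+O(t^2),\\
H(f_t)&=s+t\ip{h'(f)}u+O(t^{6/5}).
\end{align*}
For small $t>0$ this contradicts the definition of $s$. So $f$ takes only the values $0,c,1$. As $f$ is not constant, $X\setminus E$ has positive measure.

\smallskip
\emph{Step 2: $\ip f{Du}\ge0$ for every bounded $u$ of mean zero supported on $E$.}
Otherwise, for small $t$ and some $c_1>0$, we have $\mu(f+tu)\le\tau-3c_1t^2$, while $H(f+tu)\ge s-O(t^2)$ by Step 1. The function $(1-c_1t^2)(f+tu)+c_1t^2\rho$ then satisfies the constraints. Compared with $f$, it loses $O(t^2)$ entropy on $E$ and gains $\gg t^2\log(1/t)$ on $X\setminus E$. This is impossible.

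\smallskip
\emph{Step 3: $f$ is locally constant on the open set where}
$$
N(z)=\int E(x)E(2x-z)\,dx>0.
$$
We have $\ip f{Du}=\iint\kappa(x,y)u(x)u(y)\,dx\,dy$, where
$$
\kappa(x,y)=f\Big(\frac{x+y}2\Big)+f(2x-y)+f(2y-x).
$$
Compress the operator with kernel $\kappa$ to the functions of mean zero in $L^2(E)$. The result has a bounded kernel $\kappa_0$, and it is positive semidefinite by Step 2. On the step functions of any finite partition of $E$, its trace is at most $\|\kappa_0\|_\infty$. Hence it is of trace class. The operator with kernel $\kappa$ on $L^2(E)$ differs from it by an operator of finite rank. So
$$
E(x)E(y)\kappa(x,y)=\sum_i\lambda_i\psi_i(x)\psi_i(y),\qquad\sum_i|\lambda_i|<\infty,\quad\|\psi_i\|_2=1.
$$
Substitute $y=2x-z$ and integrate over $x$. The right side becomes a uniformly convergent sum of continuous functions of $z$. The left side becomes
$$
f(z)N(z)+\int E(x)E(2x-z)\Big[f\Big(\frac{3x-z}2\Big)+f(3x-2z)\Big]dx.
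$$
This integral and $N$ are continuous in $z$, since translation is continuous in $L^1$. So on $\{N>0\}$ the function $f$ agrees almost everywhere with a continuous function. That function has values in $\{0,c,1\}$, and is therefore locally constant.

\smallskip
\emph{Step 4: connectedness.}
Let $U$ be the largest open set on which $f=c$ almost everywhere. It is nonempty by Step 3, because $\int_EN=\mu(E)>0$. Let $x\in U$, and let $\gamma:\R\to X$ be a continuous homomorphism. Suppose $t>0$ is least with $z=x+\gamma(t)\notin U$. The point $x'=x+\gamma(t/2)$ and the point $2x'-z=x$ both lie in $U$, so $N(z)>0$. Thus $f$ is almost everywhere constant near $z$. The constant is $c$, since $z\in\overline U$. So $z\in U$, a contradiction.

It follows that $U$ is invariant under every one-parameter subgroup. Each nontrivial character of $X$ is nontrivial on one of these, so $U$ has no nontrivial Fourier coefficients. Hence $U$ has full measure, contrary to Step 1. \hfill$\square$

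\medskip
Call a sequence $f_q$, indexed by an infinite set of primes, \emph{optimal} if $f_q$ is $o(1)$-optimal. Its limit $f$ in Lemma \ref{limits}(a) attains the supremum, and $\lim H(f_q)=s$. So $f=\sigma(v)$ with $v=\alpha-\beta Df$. Let $P$ be a symmetric partial sum of the Fourier series of $v$, with $\|v-P\|_A\le\eta$. By (\ref{pinsker}),
$$
2\lim\|f_q-\sigma(P_q)\|_2^2\le\E[\log(1+e^P)-fP]-s\le\eta.
$$
By (\ref{Dhat}), the limit of $\alpha-\beta Df_q-P_q$ is $v-P$. So these functions have bounded norm $\|\cdot\|_A$, and limiting norm $\|\cdot\|_*$ at most $\eta$. Their limiting $L^2$ norm is thus $O_{\alpha,\beta}(\sqrt\eta)$. Letting $\eta\to0$, we find a subsequence along which
\begin{equation}\label{subseq}
H(f_q)\to s,\qquad\|f_q-\sigma(\alpha-\beta Df_q)\|_2\to0,\qquad\liminf\Var(Df_q)>0.
\end{equation}

The pairs $(\alpha,\beta)$ arising in this way form a bounded set. If not, a diagonal argument gives an optimal sequence with $\|f_q-\sigma(\alpha_q-\beta_qDf_q)\|_2\to0$ and $|\alpha_q|+|\beta_q|\to\infty$. Pass to a subsequence satisfying (\ref{subseq}). We can then pick two points at which the values of $Df_q$ differ by $\gg1$, and at both of which $\sigma(\alpha_q-\beta_qDf_q)-\sigma(\alpha-\beta Df_q)\to0$. This forces $(\alpha_q,\beta_q)\to(\alpha,\beta)$, a contradiction. A diagonal argument also shows that the lower bound for the variance in (\ref{subseq}) is uniform. Since every optimal sequence has a subsequence satisfying (\ref{subseq}), the proposition follows. \hfill$\square$

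\section{Proof of Proposition \ref{rigid}}

In this section constants depend only on $B$. Put $v=P-\beta Df$. Then $\|v\|_A=O(1)$, so $f$ is bounded away from $0$ and $1$.

For any $0<\eta<1$, the function $v$ is within $\eta$ in $L^2$ of a symmetric partial sum $v_1$ of its Fourier series with $O_\eta(1)$ terms. Also $\sigma(v_1)$ is within $\eta$ of a polynomial in $v_1$ of degree $O_\eta(1)$. So $\sum_{a\notin\Omega_1}|\hat f(a)|^2\le4\eta^2$ for some symmetric set $\Omega_1$ of size $O_\eta(1)$. By (\ref{Dhat}), the sum of $|\widehat{Df}(a)|$ over those $a$ with $a,a/2\notin\Omega_1$ is at most $8\eta$. Taking $\eta=1/32B$, we obtain
$$
v=v_0+w,\qquad\|w\|_A\le1/4.
$$
Here $v_0$ is the part of $v$ on a symmetric set $\Omega$ of $O(1)$ frequencies, which includes those of $P$.

Let $\Delta\supseteq\Omega\cup\{1\}$ be a set to be chosen. Let $|a|$ be the least number of elements of $\pm\Delta$ with sum $a$. For $t\ge0$ put
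$$
\|g\|_{(t)}=\sum_a|\hat g(a)|e^{t|a|},\qquad\mathcal E(g)=\|g\|_{(t)}-\|g\|_A.
$$
Since $|a+b|\le|a|+|b|$, these norms are submultiplicative, and
\begin{equation}\label{product}
\mathcal E(g_1\cdots g_m)\le\prod_i\|g_i\|_{(t)}-\prod_i\|g_i\|_A.
\end{equation}

The function $\sigma$ is holomorphic and bounded on $|\operatorname{Im}z|\le3$. So
$$
f=\sum_{j\ge0}g_jw^j,\qquad g_j=\sigma^{(j)}(v_0)/j!.
$$
Regard $v_0$ as the restriction of a real trigonometric polynomial on a torus, with one coordinate for each pair $\pm a\in\Omega\setminus\{0\}$. Its imaginary part is at most $1$ in modulus on a fixed complex neighbourhood of the torus. Cauchy's estimates therefore give $\|g_j\|_{(t_0)}\le C_12^{-j}$, with constants $0<t_0\le1$ and $C_1$ which \emph{do not depend on $\Delta$}. For $t\le t_0$, convexity gives $\mathcal E(g_j)\le(t/t_0)C_12^{-j}$. Hence, if $\mathcal E(w)\le1/2$, then (\ref{product}) gives
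\begin{equation}\label{one}
\|f\|_{(t)}\le2C_1,\qquad\mathcal E(f)\le C_2(t+\mathcal E(w)),
\end{equation}
where $C_2\ge1$ is also independent of $\Delta$.

Now let $\eta=1/8BC_2$ and $x_a=|\hat f(a)|$. Let $\Delta$ consist of $\Omega\cup\{1\}$ and all $a$ with $\max(x_a,x_{2a})>\eta$, so that $|\Delta|=O(1)$. Put $y_a=x_a(e^{t|a|}-1)$, and note that $y_a\le2tx_a$ for $a\in\Delta$. By (\ref{Dhat}),
\begin{equation}\label{two}
B^{-1}\mathcal E(w)\le\mathcal E(Df)\le\sum_a\big(2x_ay_a+y_a^2+2x_{2a}y_a\big)\le8t+4\eta\,\mathcal E(f)+\mathcal E(f)^2.
\end{equation}
If $t\le t_0$ and $t+\mathcal E(w)\le1/4BC_2^2$, then (\ref{one}) and (\ref{two}) give
$$
\mathcal E(w)\le8Bt+\tfrac34(t+\mathcal E(w)),\qquad\text{so}\qquad\mathcal E(w)\le(32B+3)t.
$$
But $\mathcal E(w)$ is continuous in $t$ and vanishes at $t=0$. So this bound persists up to a constant $t_1>0$, and $\|f\|_{(t_1)}\le2C_1$.

Finally, choose for each $a$ a shortest representation $n(a)\in\Z^\Delta$, with $n(-a)=-n(a)$. The function $F(\theta)=\sum_a\hat f(a)e(n(a)\cdot\theta)$ exhibits $f$ as an $O(1)$-profile. \hfill$\square$

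\section{Proof of Proposition \ref{penalty}}

Let $s_q$ be the maximum of $H(f)$ over $f:\Z_q\to[0,1]$ with $\E f=\rho$ and $\mu(f)\le\tau$.

Let $f$ be $\delta_0$-optimal, for a small constant $\delta_0$, and put $t=|\E f-\rho|+(\mu(f)-\tau)_+$. Let $c_0=\sigma(-4B)/2$. By Proposition \ref{optimal}, the set $E=\{c_0\le f\le1-c_0\}$ has density close to $1$. Let $w=(Df-m)E$, where $m$ is the average of $Df$ on $E$. Then $\E w=0$, $|w|\le3$ and $\ip{Df}w\ge1/2B$. The function
$$
f'=f+(\rho-\E f)\frac{q}{|E|}E-20Btw
$$
has values in $[0,1]$ and mean $\rho$. It satisfies $H(f')\ge H(f)-O(t)$ and
$$
\mu(f')\le\tau+3t-10t+O(t^2)\le\tau.
$$
Hence
\begin{equation}\label{penq}
H(f)\le s_q+K|\E f-\rho|+K(\mu(f)-\tau)_+
\end{equation}
for a constant $K$, which we take to be at least $1/\delta_0$. Together with Proposition \ref{optimal}, this shows that $s_q\to s$. For large $q$, (\ref{penq}) then holds for every $f:\Z_q\to[0,1]$. Indeed, if $f$ is not $\delta_0$-optimal, then either the right side exceeds $1$, or $H(f)<s-\delta_0<s_q$.

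Let $f$ attain $s_q$. By (\ref{penq}) it maximizes $\Phi$ among the functions of mean $\rho$. Lemma \ref{kkt}, with $\Omega=\{0\}$, gives $f=\sigma(\alpha-\beta Df)$ with $0\le\beta\le K$. Also $\alpha=O(1)$, because $\E f=\rho$. It remains to prove that $|s_q-s|\le1/q$. We compare different moduli, as in \cite{croot1,croot2}.

By Proposition \ref{rigid}, $f$ is an $M$-profile with $M=O(1)$. Replace $f(x)$ by $f(bx)$, with $b$ as in (\ref{dirichlet}). Then $f(x)=G(x/q)$, where $G(z)=F(a_1z,\dots,a_dz)$ for some integers $|a_i|\le2q^{1-1/M}$. For a small constant $c$, the function $G$ is holomorphic on the strip $|\operatorname{Im}z|\le cq^{1/M-1}$, and its values there lie within $1/2M$ of $[1/M,1-1/M]$. So the $n$th Fourier coefficients of $G$ and of $h\circ G$ are $O(\exp(-c|n|q^{1/M-1}))$.

For any prime $p\ge q/2$, consider the function $G(x/p)$ on $\Z_p$. Its mean, its entropy and its value of $\mu$ differ from those of $G$ on $\R/\Z$ only through terms involving a frequency $|n|\ge p/3$. These terms contribute $O(q^{-2})$. Applying (\ref{penq}) modulo $p$, we get $s_p\ge s_q-O(q^{-2})$. Thus $|s_p-s_q|\ll q^{-2}$ whenever $q\le p\le2q$, and hence, by Bertrand's postulate, whenever $q\le p\le4q$. Summing along primes $p_j$ with $2p_j\le p_{j+1}\le4p_j$ gives $|s_q-s|\ll q^{-2}$. \hfill$\square$

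\section{Proof of Proposition \ref{moment}}

For a real function $Z$ of $S$, put $V(Z)=\sum_x(Z(S)-Z(S\triangle\{x\}))^2$. The exponential Efron--Stein inequality of Boucheron, Lugosi and Massart \cite[Theorem 2]{blm}, with their parameters $\lambda=1$ and $\theta=1/2$, implies
\begin{equation}\label{es}
\E\,e^{Z-\E Z}\le\E\,e^{2V(Z)}.
\end{equation}

Choose a smooth $\chi:\mathbb C\to\mathbb C$ with $\chi(z)=z$ for $|z|\le2\eps$ and $|\chi(z)|\le\min(|z|,4\eps)$, whose first and second derivatives are $O(1)$ and $O(1/\eps)$. Put $z_a=\chi(\hat u(a))$ and
$$
Z=q\operatorname{Re}\sum_az_a^2z_{-2a},\qquad W=q\sum_a\big(|z_a|^4+\phi_a|z_a|^2\big).
$$
It suffices to bound $\E\,e^{\lambda(|Z|+W)}$. We have $\E W\ll_M1$, since $\E|\hat u(a)|^2\le1/q$ and $\E|\hat u(a)|^4\ll q^{-2}$. Only trivial progressions contribute to $\E\mu(u)$, which is therefore $O(1/q)$. Also $Z=q\mu(u)$ outside an event of exponentially small probability. So $|\E Z|\ll_\eps1$.

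Adding or removing $x$ changes each $\hat u(a)$ by $\pm q^{-1}e(-ax/q)$. By Taylor's theorem, $Z$ changes by
$$
\pm\operatorname{Re}\sum_a\gamma_ae(-ax/q)+O\Big(\frac1q\sum_a\Big(|\hat u(a)|+\frac1q\Big)\Big).
$$
Here the $\gamma_a$ do not depend on $x$, and $|\gamma_a|\ll|z_a||z_{-2a}|+|z_{-a/2}|^2$. The error term is $O(q^{-1/2})$. So Parseval's identity gives
$$
V(Z)\ll q\sum_a|\gamma_a|^2+1\ll W+1,
$$
with absolute constants. The same calculation applies to $W$, now with $|\gamma_a|\ll|z_a|^3+\phi_a|z_a|$. It gives $V(W)\le C\eps W+O_M(1)$, with $C$ absolute.

If $0<t\le1/4C\eps$, then (\ref{es}) gives
$$
\E\,e^{tW}\ll_{t,M}\E\,e^{tW/2}\le(\E\,e^{tW})^{1/2},
$$
so $\E\,e^{tW}\ll_{t,M}1$. Applying (\ref{es}) to $\pm2\lambda Z$ now bounds $\E\,e^{2\lambda|Z|}$, provided $\lambda^2\eps$ is small enough. The Cauchy--Schwarz inequality finishes the proof. \hfill$\square$

\section{Proof of Theorem \ref{nil}}

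We pass to subsequences freely. Write $\|\cdot\|_U$ for the $U^{k-1}$ norm, and recall the generalized von Neumann inequality: if all $|f_j|\le1$, then
\begin{equation}\label{gvn}
\Big|\E_{x,d}\prod_{j=0}^{k-1}f_j(x+jd)\Big|\le\min_j\|f_j\|_U .
\end{equation}
Put $D_i((f_j)_{j\ne i})(x)=\E_d\prod_{j\ne i}f_j(x+(j-i)d)$. In this section $Df=\sum_iD_i(f,\dots,f)$ is the gradient of $\mu_k$.

A \emph{model} consists of a filtered nilmanifold $G/\Gamma$ of degree at most $k-2$ and polynomial sequences $g_q$, with $g_q(0)=\mathrm{id}$, which are $q$-periodic modulo $\Gamma$ and $A_q$-irrational in the sense of \cite{cs}, where $A_q\to\infty$. For continuous $F$ we call $F_q(x)=F(g_q(x)\Gamma)$ a \emph{model function}. We use the following known results.

\begin{itemize}
\item[(a)] For each $\eta>0$, every $f:\Z_q\to[0,1]$ is within $\eta$ in $\|\cdot\|_U$ of a $[0,1]$-valued $q$-periodic nilsequence of degree at most $k-2$ and complexity $O_\eta(1)$ \cite[\S3]{cs}. These nilsequences have an $\eta$-net of size $q^{O_\eta(1)}$, as their Taylor coefficients may be taken in a compact set and rounded to accuracy $q^{-O_\eta(1)}$ (compare \cite{bgsz}).
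\item[(b)] Finitely many sequences $f_q:\Z_q\to[0,1]$ are, along a subsequence, within $\eta$ in $\|\cdot\|_U$ of $[0,1]$-valued functions from a single model. To see this, take the product of the nilmanifolds from (a). While the irrationality stays bounded, the periodic factorization of \cite[\S5]{cs} moves the orbits into a fixed subnilmanifold of smaller total dimension.
\item[(c)] Every filtered nilmanifold carries a model defined for all large primes \cite[\S6]{cs}.
\item[(d)] In a model, the orbit along a translation-invariant system of linear forms equidistributes in the corresponding Leibman nilmanifold (\cite[Theorem 1.11]{gt}, \cite[Theorem 4.1]{cs}).
\end{itemize}

\noindent{\bf Model functions are closed under $D_i$, up to $o(1)$ in $L^2$.}
Let $J=\{j-i:0\le j<k,\ j\ne i\}$. Let $N\le G^J$ consist of the tuples $(p(l))_{l\in J}$, where $p$ is a polynomial sequence with $p(0)=\mathrm{id}$. The Leibman group of the forms $x$ and $x+ld$ ($l\in J$) is $G\ltimes N$, with $G$ embedded diagonally. That of the forms $x$, $x+ld$ and $x+ld'$ is $G\ltimes(N\times N)$, since mixed monomials in two variables vanish on both axes. Given continuous $F_j$, define the continuous function
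$$
F(y\Gamma)=\int_{N/(N\cap\Gamma^J)}\prod_{j\ne i}F_j(yn_{j-i}\Gamma)\,dn,
$$
and write $T_q=D_i((F_{j,q})_{j\ne i})$. By (d), each of $\|T_q\|_2^2$, $\ip{T_q}{F_q}$ and $\|F_q\|_2^2$ tends to $\|F\|_2^2$. So $\|T_q-F_q\|_2\to0$, as claimed.

The \emph{projection} of a sequence $f_q:\Z_q\to[0,1]$ to a model is the measurable $F:G/\Gamma\to[0,1]$ such that $\ip{f_q}{P_q}\to\ip FP$ for all continuous $P$. It exists along a subsequence. Testing (\ref{pinsker}) with $v=P_q$ shows that $H(F)\ge\limsup H(f_q)$.

\medskip
\noindent{\bf Reduction to functions of maximal entropy.}
Let $s(\tau)$ be the supremum of $\lim H(f_q)$ over sequences, indexed by infinite sets of primes, with $\E f_q\to\rho$ and $\limsup\mu_k(f_q)\le\tau$. This function is nondecreasing, so it is differentiable almost everywhere. Fix a point of differentiability $\tau$, and put $s=s(\tau)$ and $\beta=s'(\tau)$.

Take $\tau'$ slightly less than $\tau$, and a sequence $f_q$ which nearly attains $s(\tau')$. Approximate it to within $\eta$ by a model function $U_q$, using (b), and let $F$ be its projection. By closure and (\ref{gvn}), any progression average on $G/\Gamma$ with $F-U$ in one position, and functions bounded by $1$ in the others, is at most $\eta$ in modulus. Hence $\mu_k(F)\le\tau'+2k\eta$. Approximate $F$ in $L^2$ by a continuous function, and transfer this to all large primes by (c) and (d). Sample a random set from the result, and correct its size. Letting $\eta\to0$ and then $\tau'\to\tau$, we obtain
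$$
|\F_q^{(k)}|\ge e^{(s-o(1))q}.
$$

By (a), we can divide $\F^{(k)}_q$ into $e^{o(q)}$ classes of diameter $o(1)$ in $\|\cdot\|_U$. Let $\mathcal G_q$ be the union of the classes whose size is at least $1/q$ times the average. If $S_q\in\mathcal G_q$ and $f_q$ is the average of its class, then
$$
\|S_q-f_q\|_U\to0,\qquad\E f_q\to\rho,\qquad\mu_k(f_q)\le\tau+o(1),\qquad H(f_q)\to s.
$$

Choose $\alpha_q$ so that $f'_q=\sigma(\alpha_q-\beta Df_q)$ has mean $\rho$. We may assume that $\alpha_q\to\alpha$, $\ip{Df_q}{f'_q-f_q}\to m$ and $\|f'_q-f_q\|_2^2\to\nu$. Consider $f_q+t(f'_q-f_q)$ for small $t>0$. Concavity and (\ref{pinsker}) give
$$
s+t(\beta m+2\nu)\le s\big(\tau+tm+O(t^2)\big)=s+t\beta m+o(t).
$$
So $\nu=0$; that is,
\begin{equation}\label{fixed}
\|f_q-\sigma(\alpha-\beta Df_q)\|_2\to0.
\end{equation}

\medskip
\noindent{\bf The contraction.}
Let $L_q$ be the derivative of $D$ at $f_q$. It is a symmetric operator whose kernel is bounded by $k^2$. If $f_q-u$ has values in $[0,1]$, the Cauchy--Schwarz inequality gives
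\begin{equation}\label{linear}
\|D(f_q-u)-Df_q+L_qu\|_\infty\le C_k\|u\|_2^2.
\end{equation}
Fix $0<\eta<1$ with $\beta(2+C_k)\eta<1$. At most $k^4\eta^{-2}$ eigenvalues $\lambda_i$ of $L_q$ exceed $\eta$ in modulus. The corresponding orthonormal eigenfunctions $v_i=\lambda_i^{-1}L_qv_i$ are bounded by $k^2/\eta$.

Apply (b), with a very small parameter, to $f_q$ and to affine rescalings of the $v_i$. The functions $Df_q$ and $L_qv_i$ are sums of operators $D_j$ applied to these. So by (\ref{gvn}) and closure they are close in $L^2$ to model functions. In view of (\ref{fixed}), we can thus fix one model in which $f_q$ and all the $v_i$ are eventually within $\eta'=\eta^3/k^6$ of model functions in $L^2$.

Let $F$ be the projection of $f_q$ to this model, and put $\delta^2=\lim\|f_q\|_2^2-\|F\|_2^2$. For every continuous $P$,
\begin{equation}\label{pyth}
\lim\|f_q-P_q\|_2^2=\delta^2+\|F-P\|_2^2.
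\end{equation}
In particular $\delta\le\eta'$. Take a continuous $P:G/\Gamma\to[0,1]$ with $\|F-P\|_2\le\xi$, and put $u=f_q-P_q$. In the limit we have $\|u\|_2\le\delta+\xi$, and $|\ip u{U_q}|\le\xi\|U\|_2$ for every continuous $U$. Hence $|\ip u{v_i}|\le\eta'\delta+O(\xi)$, and so $\|L_qu\|_2\le2\eta\delta+O_\eta(\xi)$.

By closure, $\sigma(\alpha-\beta DP_q)$ is a model function up to $o(1)$. Therefore (\ref{pyth}), (\ref{fixed}) and (\ref{linear}) give
$$
\delta\le\beta\limsup\|Df_q-DP_q\|_2\le\beta(2\eta\delta+C_k\delta^2)+O_\eta(\xi).
$$
Letting $\xi\to0$, we conclude that $\delta=0$.

It remains to obtain continuity. Choose continuous $P^{(n)}:G/\Gamma\to[0,1]$ tending to $F$ in $L^2$. By closure there are continuous $T^{(n)}$ with $\|DP^{(n)}_q-T^{(n)}_q\|_2\to0$. On $\Z_q$ we have $\|Df-Df'\|_\infty\le k^2\|f-f'\|_1$. So, by equidistribution, the $T^{(n)}$ converge uniformly to a continuous $T$, and $\|Df_q-T_q\|_2\to0$. By (\ref{fixed}), the function $\sigma(\alpha-\beta T)$ has the required property. \hfill$\square$

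\section{Technical Lemmas}

\begin{lemma}\label{limits}
(a) Let $f_q:\Z_q\to[0,1]$ be indexed by an infinite set of primes, and take limits along a nonprincipal ultrafilter. There is a limit $f:X\to[0,1]$ with
$$
\E f=\lim\E f_q,\qquad\mu(f)=\lim\mu(f_q),\qquad H(f)\ge\lim H(f_q).
$$
Each real trigonometric polynomial $P$ on $X$ has counterparts $P_q$ on $\Z_q$, with the same coefficients, such that
$$
\lim\ip{f_q}{P_q}=\ip fP,\qquad\lim\|f_q-P_q\|_*=\|f-P\|_*,
$$
and $\lim\E\,\varphi(P_q)=\E\,\varphi(P)$ for all continuous $\varphi$.

(b) For every $f:X\to[0,1]$ there are $f_q:\Z_q\to[0,1]$, defined for all primes $q$, such that $\E f_q\to\E f$, $\mu(f_q)\to\mu(f)$ and $H(f_q)\to H(f)$.
\end{lemma}

\noindent{\bf Proof.}
(a) The ultraproduct of the groups $\Z_q$ is an infinite-dimensional rational vector space. For an element $a=(a_q)$ put $c_a=\lim\hat f_q(a_q)$. Then $\sum|c_a|^2\le1$, so $c$ is supported on a subspace of countably infinite dimension. Identify this subspace with the dual of $X$, and put $f=\sum c_a\chi_a$. For $P=\sum p_a\chi_a$ put $P_q(x)=\sum p_ae(a_qx/q)$.

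A given linear relation holds among the $a$ exactly when it holds among the $a_q$ for a set of $q$ in the ultrafilter. So the moments of $P_q$ converge to those of $P$, and $\mu(P_q)$ converges to $\mu(P)$. The assertions about $P_q$ follow. Testing against $|P|^2$ shows that $0\le f\le1$. Taking $P$ close to $f$ in $L^2$ shows that $\mu(f)=\lim\mu(f_q)$. Finally, (\ref{pinsker}) gives $\lim H(f_q)\le\E[\log(1+e^P)-fP]$, and the infimum of the right side over $P$ is $H(f)$.

(b) By approximation in $L^2$, we may assume that $f$ is a trigonometric polynomial with values in $[0,1]$. It then factors through a function $F$ on a torus $(\R/\Z)^d$. Take $f_q(x)=F(nx/q,\dots,n^dx/q)$ with $n=\lfloor\log q\rfloor$. Any fixed nontrivial linear relation among $n,\dots,n^d$ fails modulo $q$ for large $q$, so the three quantities converge. \hfill$\square$

\begin{lemma}\label{kkt}
Let $\Omega\subseteq\Z_q$ be symmetric. Let $\mathcal C$ be the set of functions $\Z_q\to[0,1]$ with prescribed Fourier coefficients on $\Omega$, and possibly with upper bounds on the moduli of the others. Suppose some member of $\mathcal C$ has values in $(0,1)$. If $f$ maximizes $\Phi$ on $\mathcal C$ and attains none of the upper bounds, then
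$$
f=\sigma(P-\beta Df),\qquad0\le\beta\le K,\qquad\Phi(f)=H(f)-\beta(\mu(f)-\tau),
$$
where $P$ is real and $\hat P$ is supported on $\Omega$.
\end{lemma}

\noindent{\bf Proof.}
The function $h$ has infinite slope at $0$ and $1$, so moving towards the given member shows that $0<f<1$. Thus $f$ can be perturbed in every direction $u$ with $\hat u=0$ on $\Omega$. Now $\Phi=\min(\Phi_0,\Phi_K)$, where $\Phi_\beta=H-\beta(\mu-\tau)$ has gradient $-\sigma^{-1}(f)-\beta Df$. If $\mu(f)\ne\tau$, the gradient of the smaller function is orthogonal to all such $u$. If $\mu(f)=\tau$, the same holds for a convex combination of the two gradients, since otherwise some $u$ would increase both functions. \hfill$\square$

\begin{lemma}\label{local}
Let $Y$ be a sum of $q$ independent, uniformly bounded vectors of mean zero in $\R^2$. Suppose the eigenvalues of its covariance matrix $\Sigma$ are $\gg q$. Then there is a constant $R$ such that $\PP(|Y-y|\le R)\gg1/q$ whenever $y=o(\sqrt q)$.
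\end{lemma}

\noindent{\bf Proof.}
There are constants $c,t_0>0$ such that $|\E\,e^{it\cdot Y}|\le e^{-cq|t|^2}$ for $|t|\le t_0$. Let $\psi\ne0$ be a real Schwartz function whose Fourier transform is supported in $|t|\le t_0/2$. Put $\varphi(z)=(R^2-|z|^2)\psi(z)^2$, with $R$ so large that $\int\varphi>0$. The Fourier transform of $\varphi$ is supported in $|t|\le t_0$. Use Fourier inversion and rescale $t$ by $\sqrt q$. The central limit theorem and dominated convergence then give
$$
\E\,\varphi(Y-y)=\frac{\int\varphi+o(1)}{2\pi\sqrt{\det\Sigma}}\gg\frac1q.
$$
The lemma follows, since $\varphi$ is bounded and $\varphi(z)\le0$ for $|z|>R$. \hfill$\square$

\end{document}
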